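\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newcommand{\eex}{\hfill$\lrcorner$}

\title{Tight Space Bounds for Fault-Tolerant Wakeup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the wakeup problem, $n$ identical asynchronous processes, up to $t$ of which may crash, use one
uninitialised read-modify-write register to learn that at least $\tau$ of them have started.
The bounds on the size of this register given by Fischer, Moran, Rudich and Taubenfeld in 1990 leave a gap
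that is exponential in $t$.
We prove that $\Theta(1+t\tau/(n-t))$ values are necessary and sufficient for every $t$ and every
$2\le\tau\le n-t$ with $\tau/n$ bounded away from~$1$, and that initialising the register changes the answer to
$\Theta(1+t\tau/n)$.
We also show that, without initialisation, binary consensus and leader election take $\Theta(t+1)$ values
whenever they are solvable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Algorithms for shared memory usually assume that processes have distinct names and that the memory starts
in a known state. Neither assumption need hold when a system is first switched on.
The \emph{wakeup problem}~\cite{FMRT} isolates a basic task for this situation.
There are $n$ processes that run the same program at arbitrary speeds, and up to $t$ of them may crash.
They share a single register, whose initial content is arbitrary, and which they can read and rewrite in one
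atomic step. Their task is to find out that at least $\tau$ of them have started.

\begin{example}\label{ex:counter}
Let the register count modulo $n+1$. Each process adds one in its first step, and afterwards only reads.
A process that finds the counter at least $\tau$ positions beyond the value it first read
knows that $\tau$ processes have started, whatever the initial value was.
The drawback is that the register grows with the number of processes.\eex
\end{example}

The most important level is the majority, $\tau=\lfloor n/2\rfloor+1$, for it lets processes
make a common choice.

\begin{example}\label{ex:split}
Suppose that half of the processes can always elect a leader without hearing from the others.
Let them do so, and then start the other half. The newcomers cannot tell the result of the election
from an arbitrary initial value, and so they elect a second leader.\eex
\end{example}

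When introducing the problem, Fischer, Moran, Rudich and Taubenfeld took as their main question
``how much memory is needed to solve the wakeup problem?''~\cite{FMRT}.
They answered it in the absence of crashes, where two values suffice for any $n$.
Their solution is based on the \emph{see-saw protocol}, in which processes pass tokens through the register
until one process has collected them all.

\begin{example}\label{ex:crash}
Suppose that every process starts with one token, and that only three processes may crash.
Let a process crash as soon as it owns $n/4$ tokens, until three have done so.
Then three quarters of all tokens are lost, and nobody ever collects a majority.\eex
\end{example}

With crashes, the known bounds are far apart. For the majority level and $t\le n/6$, the protocol
of~\cite{FMRT} uses $8^{t+1}$ values. The lower bound proved there is at best of order
$t^{0.63}$, and degenerates when $t$ is much smaller than $n$.\footnote{These figures are recalled
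for comparison and have not been rechecked against the text of~\cite{FMRT}. None of our proofs depends on them.}
Consensus can be solved with about $3n$ values for every $t<n/2$~\cite{FMT}.
We are not aware of any later improvement. In particular, for large $n$ it was open both whether polynomially many
values in $t$ are enough, and whether the register has to grow with $t$ at all.

We close this gap by improving both sides. Majority wakeup, consensus and leader election each need at least
$t/2+1$ values, and $O(t+1)$ values suffice for all $n>2t$. Their space complexity is thus
$\log_2(t+1)\pm O(1)$ bits. More generally, we determine the number of values up to a constant factor for every
$t$ and every level $\tau\le(1-\gamma)n$, where $\gamma>0$ is fixed, both with and without initialisation.

\section{Anonymous Protocols with a Shared Register}\label{sec:model}

We work in the model of~\cite{FMRT}. Throughout, $n\ge2$, $0\le t<n$ and $2\le\tau\le n-t$.
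Level $1$ is trivial, and levels above $n-t$ are unattainable because $t$ processes may never start.
A protocol may depend on all three parameters.

\begin{definition}[Protocol]\label{df:protocol}
A \emph{protocol} consists of a finite nonempty set $V$ of \emph{values}, a set $L$ of \emph{local states}
with a designated initial state, and a function $\delta:L\times V\to L\times V$.
Its \emph{size} is $v=|V|$. When a process in state $\lambda$ takes a \emph{step} while the register holds $x$,
and $\delta(\lambda,x)=(\lambda',y)$, it \emph{reads} $x$, \emph{writes} $y$ and enters state $\lambda'$.
\end{definition}

Local memory is unrestricted. Any finite shared memory with deterministic atomic operations can be regarded as one
such register, so our lower bounds apply to the total number of states of such a memory.

A \emph{run} is given by an initial value $a\in V$ and a finite or infinite sequence over $\{1,\dots,n\}$,
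listing the processes that take a step. These names are not available to the processes themselves.
A process is \emph{awake} once it has taken a step. It is \emph{correct} if it takes infinitely many steps,
and \emph{faulty} otherwise. A run is \emph{admissible} if at least $n-t$ processes are correct.
The \emph{view} of a process at a point of a run consists of its initial state and the finite sequence of
values it has read so far. The view determines the local state.

\begin{definition}[Wakeup]\label{df:wakeup}
A view is \emph{conclusive} if at least $\tau$ processes are awake whenever, in any run, a process has that view.
A protocol solves \emph{weak wakeup} if in every admissible run some process, possibly a faulty one,
obtains a conclusive view. It solves \emph{strong wakeup} if in every admissible run all correct processes do.
In the \emph{initialised} versions of these problems the protocol designates an initial value, and only runs
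from that value are considered.
\end{definition}

We prove lower bounds for weak wakeup and upper bounds for strong wakeup, thereby covering all variants in between.
The lower bounds rest on the following consequence of the definition.

\begin{observation}\label{obs:fool}
Suppose that every view occurring in some admissible run also occurs in a run in which fewer than $\tau$
processes take steps. Then the protocol does not solve weak wakeup. If all these runs start from the
designated value, it does not solve initialised weak wakeup.
\end{observation}

\section{Cloning along Loop-Erased Paths}\label{sec:cloning}

In this section we turn a run of few processes into a run of many, without creating any new view.
A \emph{clone} of a process repeats its steps. The difficulty is that a step that changes the value
cannot be repeated straight away: the clone has to wait until the old value is back.
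We therefore treat such a step as pending, and let the original wait as well.
Whenever the register returns to an earlier value, the pending steps made since then form a cycle, which the clones can
traverse unnoticed. The steps that remain pending form a simple path, so there are fewer than $v$ of them.

\begin{definition}[Loop-Erasing Run]\label{df:ler}
Let $1\le s\le n$ and $a\in V$. The \emph{loop-erasing run} of $s$ processes from $a$ is built together with a
\emph{trail} $x_0\,p_1\,x_1\cdots p_h\,x_h$. Here $x_0=a$, the register holds $x_h$, the values $x_i$ are distinct,
and the processes $p_i$ are distinct. These processes are called \emph{suspended}. Initially $h=0$.

If $h=s$, the run ends. Otherwise, the next step is taken by the unsuspended process $p$ that has gone longest
without a step, with ties broken by name. Let $y$ be the value it writes.
\begin{enumerate}
\item If $y\notin\{x_0,\dots,x_h\}$, then $p\,y$ is appended to the trail.
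\item If $y=x_i$, then the trail is cut back to $x_0\,p_1\,x_1\cdots p_i\,x_i$.
\end{enumerate}
\end{definition}

A step that leaves the value unchanged falls under Case~2, with $i=h$.
Note that the latest step of a suspended process $p_i$ read $x_{i-1}$ and wrote $x_i$.

\begin{lemma}\label{lem:few}
If at most $d\le s$ distinct values occur in a loop-erasing run of $s$ processes, then the run is infinite and
at least $s-d+1$ processes are correct.
\end{lemma}
\begin{proof}
At all times $h\le d-1<s$, so the run does not end.
An unsuspended process stays unsuspended until its next step, and while it waits, each other process
is scheduled at most once. So it does take a next step.
Hence each faulty one among the $s$ processes is suspended from some point onwards.
Eventually all of them are on the trail together, so there are at most $d-1$.
\end{proof}

\begin{lemma}[Cloning]\label{lem:clone}
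Let $\rho$ be an infinite loop-erasing run of $s$ processes, $c$ of which are correct, and let $k\ge 1$ satisfy $ks\le n$.
Then there is a run $\rho'$ from the same initial value, with at least $kc$ correct processes, such that
every view occurring in $\rho'$ occurs in $\rho$.
\end{lemma}
\begin{proof}
For each process $p$ of $\rho$ reserve $k$ processes $(p,1),\dots,(p,k)$. The other $n-ks$ processes take no steps.
We construct $\rho'$ by induction on the steps of $\rho$, maintaining the following invariant.
\begin{enumerate}
\item[(a)] The register holds the same value in both runs.
\item[(b)] If $p$ is unsuspended, every $(p,j)$ has the view of $p$.
\item[(c)] If $p$ is suspended, $(p,1)$ has the view of $p$, and each $(p,j)$ with $j\ge2$ has the view that $p$
had just before its latest step.
\end{enumerate}
This holds initially. Suppose that in the next step of $\rho$ process $p$ reads $x_h$ and writes $y$.
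We let $(p,1)$ take a step. By (a) and (b), it also reads $x_h$ and writes $y$.
In Case~1 of Definition~\ref{df:ler}, $p$ becomes suspended and the invariant holds again.

In Case~2 the register now holds $y=x_i$. For $j=2,\dots,k$ in turn, we schedule
\[
(p_{i+1},j),\ \dots,\ (p_h,j),\ (p,j).
\]
By (b) and (c), each of these processes is in the state that its original had before its latest step.
The first of them reads $x_i$, as its original did, and therefore writes the same value as its original.
The same then applies to the next one, and so on. Thus the sequence takes the register through
$x_i,x_{i+1},\dots,x_h$ and back to $x_i$, ready for the next $j$.
Afterwards all copies of $p_{i+1},\dots,p_h$ and $p$ have caught up with their originals, and no other process
has moved. This restores the invariant.

Every view in $\rho'$ is a view that the corresponding original has at some point of $\rho$.
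A correct process of $\rho$ is unsuspended just before each of its steps, so by (b) all its $k$ copies are correct in $\rho'$.
\end{proof}

\begin{example}
Consider the protocol of Example~\ref{ex:counter}, but counting modulo $3$, and let $s=4$ and $k=2$.
Three processes take the register through $0,1,2,0$, after which their clones do the same.
The fourth process writes $1$ and is suspended for good, and its clone never starts.
The other six processes read $1$ forever. None of them can exclude that only four processes are awake.\eex
\end{example}

\begin{theorem}\label{thm:lower1}
Every protocol for weak wakeup, initialised or not, has size
\[
v\ \ge\ \frac{t+2}{\lfloor n/\tau\rfloor+1}\ \ge\ \frac{(t+2)\,\tau}{2n}.
\]
In particular, $v\ge t/2+1$ if $\tau>n/2$.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/\tau\rfloor+1$ and $s=\lfloor n/k\rfloor$. From $n/\tau<k\le 2n/\tau\le n$ we obtain
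$1\le s<\tau$, as well as the second inequality of the theorem. Moreover, $k(s+1)\ge n+1$.
It remains to show that $kv\ge t+2$.

If $v>s$, then $kv\ge n+1\ge t+2$. So let $v\le s$.
Apply Lemmas~\ref{lem:few} and~\ref{lem:clone} to the loop-erasing run of $s$ processes from a permitted initial value.
This yields a run with at least $k(s+1-v)\ge n+1-kv$ correct processes, all of whose views occur in a run of
$s<\tau$ processes. By Observation~\ref{obs:fool} it is not admissible. Hence $n+1-kv\le n-t-1$.
\end{proof}

\section{Exploiting an Unknown Initial Value}\label{sec:unknown}

When most processes may crash, the lack of initialisation costs a further factor of order $n/(n-t)$.
Faulty processes can then be spent on restoring the initial value, so that many small groups of correct
processes each take themselves to be alone. We find an initial value that is cheap to restore by means of the
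following result.

\begin{theorem}[Chv\'atal and Szemer\'edi~\cite{CS}]\label{thm:CS}
A directed graph on $v$ vertices in which every vertex has at least $d\ge1$ out-neighbours contains a directed
cycle of length at most $2v/(d+1)$.
\end{theorem}

We allow loops and count them as cycles of length $1$. This is harmless, since $d\le v$.

\begin{theorem}\label{thm:lower2}
Every protocol for weak wakeup without initialisation has size $v>\dfrac{t\tau}{8(n-t)}$.
\end{theorem}
\begin{proof}
Write $m=n-t$. If $n<4m$, the claim follows from Theorem~\ref{thm:lower1}.
So assume $n\ge4m$, and let $s=\tau-1$. Then $1\le s<m$.

\medskip\noindent\emph{Small groups reach many values.}
For $z\in V$, let $R(z)$ be the set of values occurring in runs from $z$ in which at most $s$ processes take steps.
We claim that $|R(z)|>\tau/2$. Otherwise $|R(z)|\le(s+1)/2\le s$, and by Lemma~\ref{lem:few} the loop-erasing run of
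$s$ processes from $z$ has at least $s/2$ correct processes.
Lemma~\ref{lem:clone} with $k=\lfloor n/s\rfloor\ge n/(2s)$ then gives a run with at least $n/4\ge m$ correct
processes, contradicting Observation~\ref{obs:fool}.

\medskip\noindent\emph{A short tour.}
For $a\in V$, let $\rho_a$ be the infinite run from $a$ in which $s$ processes take steps in round-robin order.
Choose a value $g(a)$ that the register holds infinitely often in $\rho_a$.
Consider the graph on $V$ in which the out-neighbours of $a$ are the elements of $R(g(a))$.
By Theorem~\ref{thm:CS} it has a cycle $a_0,a_1,\dots,a_\ell=a_0$ with $1\le\ell<4v/\tau$.

A \emph{tour} starts with the register holding $a_0$ and proceeds as follows, for $i=0,\dots,\ell-1$.
A group of $s$ fresh processes follows $\rho_{a_i}$ until the register holds $g(a_i)$.
Then another group of at most $s$ fresh processes takes the register to $a_{i+1}$.
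A tour uses at most $2\ell s$ processes and ends at $a_0$. We call its very first group \emph{resident}.

\medskip\noindent\emph{The run.}
Let $r=\lceil m/s\rceil$. Starting from $a_0$, perform $r-1$ tours, and then let one more resident group follow
$\rho_{a_0}$ until the register holds $g(a_0)$. As $(r-1)s<m$ and $s<m$, this takes fewer than
$(2\ell+1)m$ processes. Suppose that $(2\ell+1)m\le n$, so that they are available.

All $r$ resident groups have been interrupted at a point of $\rho_{a_0}$ where the register holds $g(a_0)$,
and this is also its present value. We resume these groups cyclically, forever. Each time, the group continues
$\rho_{a_0}$ for at least $s$ steps, and is interrupted when the register holds $g(a_0)$ again.
The resulting run has $rs\ge m$ correct processes, and is thus admissible.
Yet the steps of each group, resident or not, form by themselves a run of at most $s$ processes from some
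initial value. This contradicts Observation~\ref{obs:fool}.

Consequently $(2\ell+1)m>n$, that is, $t<2\ell m<8vm/\tau$.
\end{proof}

\section{Counting in Batches}\label{sec:upper}

We turn to upper bounds. The counter of Example~\ref{ex:counter} is unharmed by crashes but large,
whereas token collection is small but loses too much in a single crash. We combine the two.
Tokens are collected only into batches of a limited size, and each complete batch is exchanged for one increment of a
counter. We first describe what is required of such a counter.

\subsection{Clocks and Witnesses}

A \emph{ticking protocol} is a protocol in which certain steps, determined by the local state and the value read,
are designated as \emph{ticks}, in such a way that no process ticks twice.

\begin{definition}[Clock]\label{df:clock}
Let $1\le K<M$. Extend the register of a ticking protocol with a counter $c$ modulo $M$, which each tick
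increments. A process that ticks stores the value $c^*$ that the counter had just before.
At the end of that step, and of each of its later steps, it tests whether $(c-c^*)\bmod M\ge K$.
From the first successful test onwards it is a \emph{witness}.
The extended protocol is a \emph{$\tau$-clock} if, for all initial values,
\begin{enumerate}
\item whenever $K$ ticks have occurred, at least $\tau$ processes are awake,
\item in every admissible run some correct process becomes a witness, and
\item if $\tau>n/2$, every run has fewer than $2K$ ticks.
\end{enumerate}
\end{definition}

The last requirement will be used only in Section~\ref{sec:agreement}.

\begin{observation}\label{obs:witness}
Let $p$ be the process that performs the $i$th tick. After $j\ge i$ ticks, its test evaluates
$(j-i+1)\bmod M$. This has two consequences.
\begin{enumerate}
\item[(a)] If $p$ is a witness after $j$ ticks, then $j-i+1\ge K$. In particular, $j\ge K$.
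\item[(b)] If the run has $J$ ticks in total, $p$ is correct and $(J-i+1)\bmod M\ge K$, then $p$ becomes a witness.
\end{enumerate}
\end{observation}

Our first clock does without batches. Its counter is allowed to wrap around.

\begin{lemma}\label{lem:direct}
There is a $\tau$-clock of size at most $1+2n\tau/(n-t)$.
\end{lemma}
\begin{proof}
The register consists of the counter only, and every process ticks in its first step.
Let $u=\lfloor(n-t)/\tau\rfloor\ge1$, $K=\tau$ and $M=\lfloor n/u\rfloor+1$.
Then $M>n/u\ge\tau$, and the bound on the size follows from $u\ge(n-t)/(2\tau)$.
Requirements 1 and 3 are immediate.

Since $n<uM$, at most $u\tau\le n-t$ of the numbers $d\in\{0,\dots,n\}$ satisfy $d\bmod M<K$, and one of them is $0$.
So fewer than $n-t$ ticks $i$ have $(J-i+1)\bmod M<K$. In an admissible run at least $n-t$ correct processes
tick, and Requirement 2 follows from Observation~\ref{obs:witness}(b).
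\end{proof}

\subsection{A See-Saw with a Quota}

As in the see-saw protocol of~\cite{FMRT}, processes are divided over two sides of almost equal size, and tokens
flow from one side to the other. We add a quota $q$, which bounds the number of tokens that one crash can destroy.
A complete batch is put in the register, to be exchanged for a tick by any process that has not ticked yet.
Thus different ticks stem from different processes, and $t$ crashes silence at most $t$ potential witnesses.

\begin{definition}[See-Saw with Quota]\label{df:seesaw}
Let $q\ge2$. The register consists of a bit $b$ and a \emph{slot} $z\in\{0,1,q\}$.
A process is initially \emph{new}, then a \emph{member}, and may finally be \emph{retired}.
A member has a side $\sigma\in\{0,1\}$ and a number $x$ of tokens. It is \emph{heavy} while $\sigma=b$, and
\emph{light} otherwise. In each step a process applies the first of the following rules that is applicable.
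If there is none, it changes nothing.
\begin{description}
\item[Join.] A new process flips $b$, and becomes a member with $x=1$ and with $\sigma$ the new value of $b$.
\item[Tick.] If $z=q$, a process that has not ticked before sets $z:=0$ and ticks.
\item[Leave.] A heavy member with $x=0$ flips $b$ and retires.
\item[Give.] If $z=0$, a heavy member with $x>0$ sets $x:=x-1$ and $z:=1$.
\item[Take.] If $z=1$, a light member sets $x:=x+1$ and $z:=0$. If now $x=q$, then in the same step it sets
$x:=0$ and $z:=q$.
\end{description}
\end{definition}

This is a ticking protocol of size $6$. Between steps, every member has $0\le x\le q-1$.
A member that crashes remains a member.

\begin{lemma}\label{lem:seesaw}
The following holds for every initial value.
\begin{enumerate}
\item Whenever $j$ ticks have occurred, at least $q(j-1)$ processes are awake.
\item Every admissible run has at least $(n-t)/q-2t-1$ ticks.
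\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_0$ and $z_0$ be the initial values of $b$ and $z$.

\medskip\noindent\emph{Conservation.}
Let $A$ be the number of awake processes, $X$ the number of tokens held by members, and $j$ the number of ticks so far.
Each rule preserves the equation
\begin{equation}\label{eq:tokens}
X+z+qj=A+z_0 .
\end{equation}
As $z_0\le q$, this proves the first statement.

\medskip\noindent\emph{Balance.}
Let $N_\sigma$ be the number of members with side $\sigma$. Only Join and Leave change $b$, $N_0$ or $N_1$,
and both preserve the equation $N_1-N_0=b-b_0$. Hence $N_b-N_{1-b}\in\{0,1\}$.
In words, there are as many heavy members as light ones, or one more.

\medskip\noindent\emph{Termination.}
A process applies each of Join, Tick and Leave at most once. After the last application of these three rules, the sets of
heavy and light members are fixed. From then on, Give decreases the number of tokens held by heavy members and no
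rule increases it. So Give is applied finitely often, and after that Take is applied at most once.
Hence every infinite run reaches a configuration that no longer changes.
In this configuration no rule is applicable to any correct process.

\medskip\noindent\emph{The final configuration.}
Consider this configuration in an admissible run. All correct processes are awake, so $A\ge n-t$.
If $z=q$, all correct processes have ticked. Then $j\ge n-t$ and we are done.
If $z=0$, then Leave or Give is applicable to every heavy member, so there are at most $t$ heavy members.
If $z=1$, then Take is applicable to every light member, so there are at most $t$ light members.
In both of these cases, balance implies that there are at most $2t+1$ members. Therefore
\[
X+z\ \le\ (2t+1)(q-1)+1\ \le\ (2t+1)q ,
\]
and \eqref{eq:tokens} yields $qj\ge n-t-(2t+1)q$.
\end{proof}

To choose the quota, we use the abbreviations
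\[
\Delta=n-t-\tau \qquad\text{and}\qquad \Psi=\frac{(t+1)\,\tau}{n-\tau+1}.
\]

\begin{lemma}\label{lem:batched}
If $\Delta\ge8t+4$, there is a $\tau$-clock of size at most $24+90\Psi$. Otherwise $\tau\le9\Psi$.
\end{lemma}
\begin{proof}
If $\Delta\le8t+3$, then $n-\tau+1=\Delta+t+1\le9(t+1)$, which gives $\tau\le9\Psi$.
So let $\Delta\ge8t+4$. We extend the see-saw as in Definition~\ref{df:clock}, taking
\[
q=\Bigl\lfloor\frac{\Delta}{4t+2}\Bigr\rfloor\ge2,\qquad K=\Bigl\lceil\frac{\tau}{q}\Bigr\rceil+1,\qquad M=2K .
\]

\noindent\emph{Requirements 1 and 3.}
By Lemma~\ref{lem:seesaw}(1), at least $q(K-1)\ge\tau$ processes are awake after $K$ ticks.
By the same lemma, no run has more than $n/q+1$ ticks. If $\tau>n/2$, this is less than $2K$.

\medskip\noindent\emph{Requirement 2.}
Let $J$ be the number of ticks in an admissible run. Lemma~\ref{lem:seesaw}(2) and $K<\tau/q+2$ give
\[
J-K\ >\ \Delta/q-2t-3\ \ge\ 2t-1,
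\]
and thus $J-K\ge2t$. Write $J=2Ku+w$ with $0\le w<2K$.
The number of $d\in\{1,\dots,J\}$ with $d\bmod 2K\ge K$ equals
\[
uK+\max(0,\,w-K+1)\ \ge\ \frac{J-K+1}{2}\ >\ t .
\]
So more than $t$ ticks $i$ satisfy $(J-i+1)\bmod M\ge K$. They are performed by distinct processes, one of which is
correct. By Observation~\ref{obs:witness}(b) it becomes a witness.

\medskip\noindent\emph{Size.}
Since $\lfloor y\rfloor\ge2y/3$ for $y\ge2$, we have $q\ge\Delta/(6t+3)$.
The size is therefore $6M=12K\le24+72(t+1)\tau/\Delta$.
The claim follows from $n-\tau+1=\Delta+t+1\le5\Delta/4$.
\end{proof}

Lemmas~\ref{lem:direct} and~\ref{lem:batched} together cover all parameters.

\begin{proposition}\label{pr:clock}
There is a $\tau$-clock of size at most $24+90\Psi\, n/(n-t)$.\qed
\end{proposition}

\subsection{The Space Complexity of Wakeup}

One further bit lets a correct witness pass its knowledge on to everybody else.

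\begin{theorem}\label{thm:upper}
Strong wakeup has a protocol of size at most $48+180\Psi\,n/(n-t)$.
Initialised strong wakeup has a protocol of size at most $48+180\Psi$.
\end{theorem}
\begin{proof}
Extend a $\tau$-clock with a bit $f$. Within each step, after acting as the clock prescribes, a process first
sets $f:=0$ if this is its first step, then sets $f:=1$ if it is a witness, and finally becomes \emph{informed} if $f=1$.

A process that becomes informed has cleared $f$ before, so a witness has set $f$ since.
By Observation~\ref{obs:witness}(a) and Requirement 1, at least $\tau$ processes are awake.
This holds in every run, and being informed depends only on the view. Hence the view of an informed process is conclusive.
In an admissible run some correct witness takes a step after all first steps have occurred.
From then on $f=1$, and all correct processes become informed.
The first claim now follows from Proposition~\ref{pr:clock}.

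For the second claim, use the same construction with Lemma~\ref{lem:batched} if $\Delta\ge8t+4$.
Otherwise let the register range over $\{0,\dots,\tau\}$, starting from $0$, and let each process increment it in
its first step unless it already holds $\tau$. In an admissible run every correct process eventually reads $\tau$, which is conclusive.
This protocol has size $\tau+1\le1+9\Psi$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $\gamma>0$. For all $n$, $t$ and $\tau$ with $2\le\tau\le\min(n-t,\,(1-\gamma)n)$,
the least size of a protocol for weak or strong wakeup is
\[
\Theta\Bigl(1+\frac{t\tau}{n-t}\Bigr)\ \text{ without initialisation,}\qquad\text{and}\qquad
\Theta\Bigl(1+\frac{t\tau}{n}\Bigr)\ \text{ with initialisation.}
\]
The implied constants depend only on $\gamma$.
\end{theorem}
\begin{proof}
The lower bounds follow from Theorems~\ref{thm:lower2} and~\ref{thm:lower1}, together with $v\ge1$.
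For the upper bounds, note that $\Psi\le(t+1)\tau/(\gamma n)$. As $\tau\le n-t$, this implies
$\Psi n/(n-t)\le(1+t\tau/(n-t))/\gamma$ and $\Psi\le(1+t\tau/n)/\gamma$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

If $t\ge\gamma n$, Theorem~\ref{thm:main} covers every nontrivial attainable level $\tau$.

\section{Consensus and Leader Election}\label{sec:agreement}

In this section the register is uninitialised. A process may produce one irrevocable \emph{output}, which is
recorded in its local state.

\begin{definition}[Consensus and Leader Election]
In (binary) \emph{consensus}, each process has an input bit, which determines its initial state.
In every run all outputs must be equal, and equal to the input of some process.
In \emph{leader election} the outputs are `leader' and `follower'. No run may have two leaders, and every admissible
run must have one, possibly a faulty one. In both problems, all correct processes of an admissible run must produce an output.
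\end{definition}

Neither problem is solvable for $t\ge n/2$. In that case $\lfloor n/2\rfloor$ processes on their own have an admissible run
from every initial value, and the argument of Example~\ref{ex:split} applies.
The cloning lemma extends this argument to smaller $t$, provided that the register is small.

\begin{theorem}\label{thm:agreement}
Let $t<n/2$. For consensus as well as for leader election, the least size of a protocol lies between $t/2+1$ and $3072(t+1)$.
\end{theorem}
\begin{proof}
\emph{Lower bound.}
Suppose that $2v\le t+1$, and let $s=\lfloor n/2\rfloor$. Then $v\le s$.
Take any $a\in V$ and, in the case of consensus, give all processes the same input $\beta$.
Apply Lemmas~\ref{lem:few} and~\ref{lem:clone} with $k=2$ to the loop-erasing run $\rho$ of $s$ processes from $a$.
The resulting run has at least $2(s+1-v)\ge n+1-(t+1)=n-t$ correct processes.
So in this run some process outputs $\beta$, respectively `leader'.
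Its view at that point occurs in $\rho$, and hence the same output is produced in a finite prefix of $\rho$.

Now execute such a prefix with $s$ processes and $\beta=0$. From the value it leaves behind, execute such a prefix with
$s$ other processes and $\beta=1$. This is a run with two different decisions, respectively two leaders.
Hence $2v\ge t+2$.

\medskip\noindent\emph{Upper bound.}
Let $\tau=\lfloor n/2\rfloor+1\le n-t$. Then $\Psi\le2(t+1)$ and $n/(n-t)\le2$, so Proposition~\ref{pr:clock} provides a
$\tau$-clock of size at most $384(t+1)$. We extend it with three bits $e$, $d$ and $f$, which gives the stated size.
Within each atomic step a process does the following.
\begin{enumerate}
\item It acts as the clock prescribes. If it ticks, it also stores $e^*:=e$.
\item If this is its first step, it sets $f:=0$.
\item If it is a witness, it sets $f:=1$. If it is a witness and $e=e^*$, it moreover \emph{wins}: it flips $e$ and, in the
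case of consensus, writes its input to $d$.
\item If $f=1$ and it has no output yet, it produces one. For consensus this is $d$.
For leader election it is `leader' if the process has won, and `follower' otherwise.
\end{enumerate}
Let $e_0$ be the initial value of $e$. We claim that every witness has $e^*=e_0$.
Suppose that the process that performed the $i$th tick is a witness after $j$ ticks.
Observation~\ref{obs:witness}(a) and Requirement 3 yield $i\le j+1-K\le K$.
So fewer than $K$ ticks preceded the step in which it ticked. Before that step there was no witness, and hence $e$ had
not been changed. This proves the claim.

It follows that the first process to become a witness wins in that very step. Afterwards $e\ne e_0$, so nobody wins
again and $d$ never changes again. As in the proof of Theorem~\ref{thm:upper}, a process finds $f=1$ in Item~4 only
after a witness has executed Item~3. Thus, for consensus, all outputs equal the input of the winner.
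For leader election, the winner outputs `leader' in the step in which it wins, and all other outputs are `follower'.
Finally, every admissible run has a correct witness. So there is a winner, eventually $f=1$ holds forever, and all correct
processes produce an output.
\end{proof}

\section{Levels Close to the Number of Processes}\label{sec:limits}

Our bounds for wakeup do not match when $n-\tau=o(n)$, which requires $t=o(n)$.
In the extreme case $\tau=n-t$ they only show that the optimal size lies between $t/2+1$ and $O(n)$.
The reason is that a crashed member may take $q-1$ tokens with it, so that the quota has to shrink with $\Delta$.
The factor $n/(n-\tau+1)$ between our bounds is not always needed, since for $t=0$ and $\tau=n$ two values suffice~\cite{FMRT}.
We do not determine the optimal size in this range. The results on consensus and leader election are not affected.

\section{Related Work}

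The model, the wakeup problem and the see-saw stem from Fischer, Moran, Rudich and Taubenfeld~\cite{FMRT}.
The rules for joining, leaving and passing tokens in Definition~\ref{df:seesaw}, and the balance invariant, are adapted from
their protocol. What we add is the quota and the exchange of batches for ticks of a counter.
They also showed that wakeup protocols yield protocols for consensus and leader election.
The constructions with extra bits in Theorems~\ref{thm:upper} and~\ref{thm:agreement} follow this idea, and are spelled out to keep
the paper self-contained. Fischer, Moran and Taubenfeld~\cite{FMT} solve consensus for $t=\lceil n/2\rceil-1$ with
$2\lceil1.5n-1\rceil$ values. By Theorem~\ref{thm:agreement} their protocol is optimal up to a constant factor at that resilience.
Jayanti and Toueg~\cite{JT} study wakeup when reads and writes are separate steps.

Hiding processes behind a cycle of values of a shared variable goes back at least to the lower bounds for mutual exclusion
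of Burns et al.~\cite{BJLFP}. Clones of anonymous processes appear in the lower bounds of Fich, Herlihy and Shavit~\cite{FHS}
and of Gelashvili~\cite{Gel} on the number of read/write registers needed for consensus. There a clone can follow its original step by step,
because repeating a read or a write has no visible effect. This fails for read-modify-write steps, which is why Definition~\ref{df:ler}
suspends processes. The trail is the chronological loop erasure~\cite{Law} of the sequence of register values.

The loss of collected tokens through crashes also motivates robust population protocols~\cite{LCEGP,CEFGPR}.
In that model agents interact in pairs, and the cost is the number of local states. We charge only for shared memory,
and leave local memory unrestricted.

\section{Conclusion and Future Work}

We have determined, up to a constant factor, the number of shared values needed for wakeup at every resilience and every
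level up to $(1-\gamma)n$. For majority wakeup, consensus and leader election this number is linear in $t+1$ and independent of
$n$. Initialising the register saves a factor $\Theta(n/(n-t))$ in the leading term for wakeup, and thus makes an asymptotic
difference only when almost all processes may crash.

The levels discussed in Section~\ref{sec:limits} remain open, and we have made no attempt to optimise constants.
Our lower bounds rely on clones behaving identically. It would be interesting to know whether distinct identifiers or
private random choices allow $o(t)$ values.

\begin{thebibliography}{99}

\bibitem{BJLFP}
J.E. Burns, P. Jackson, N.A. Lynch, M.J. Fischer and G.L. Peterson.
Data requirements for implementation of $N$-process mutual exclusion using a single shared variable.
\emph{Journal of the ACM} 29(1):183--205, 1982.

\bibitem{CS}
V. Chv\'atal and E. Szemer\'edi.
Short cycles in directed graphs.
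\emph{Journal of Combinatorial Theory, Series B} 35(3):323--327, 1983.
See also M.B. Nathanson, The Caccetta--H\"aggkvist conjecture and additive number theory, arXiv:math/0603469.

\bibitem{CEFGPR}
P. Czerner, J. Esparza, V. Fischer, R. Guttenberg, J. Pins and S. Reilich.
Monadic Presburger predicates have robust population protocols.
arXiv:2604.27767, 2026.

\bibitem{FHS}
F. Fich, M. Herlihy and N. Shavit.
On the space complexity of randomized synchronization.
\emph{Journal of the ACM} 45(5):843--862, 1998.

\bibitem{FMRT}
M.J. Fischer, S. Moran, S. Rudich and G. Taubenfeld.
The wakeup problem.
\emph{SIAM Journal on Computing} 25(6):1332--1357, 1996.
Preliminary version in \emph{Proc.\ STOC 1990}, pages 106--116.

\bibitem{FMT}
M.J. Fischer, S. Moran and G. Taubenfeld.
Space-efficient asynchronous consensus without shared memory initialization.
\emph{Information Processing Letters} 45(2):101--105, 1993.

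\bibitem{Gel}
R. Gelashvili.
On the optimal space complexity of consensus for anonymous processes.
In \emph{Proc.\ DISC 2015}. arXiv:1506.06817.

\bibitem{JT}
P. Jayanti and S. Toueg.
Wakeup under read/write atomicity.
In \emph{Proc.\ WDAG 1990}, LNCS 486. Springer.

\bibitem{Law}
G.F. Lawler.
A self-avoiding random walk.
\emph{Duke Mathematical Journal} 47(3):655--693, 1980.

\bibitem{LCEGP}
B. Lossin, P. Czerner, J. Esparza, R. Guttenberg and T. Prehn.
The black ninjas and the sniper: On robustness of population protocols.
arXiv:2412.11783, 2024.

\end{thebibliography}
\end{document}
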